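# Elliptic Threefolds of Arbitrarily Large Rank

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $\mathcal S$ be a surface over a finite field, with function field $K$. An elliptic curve $E/K$ is the generic fiber of an **elliptic threefold** over $\mathcal S$. By the Lang–Néron theorem, its group of sections $E(K)$ is finitely generated. How large can the rank be?

Large ranks are easy to obtain by pulling back an elliptic surface of large rank along a map from $\mathcal S$ to a curve. This says nothing about threefolds, so we exclude it. We say that an elliptic curve over a field $K$ of characteristic $p$ **descends to a curve** if it is the base change of an elliptic curve over a subfield of $K$ of transcendence degree at most one over $\mathbb F_p$. This paper shows that ranks remain unbounded without such examples, in every positive characteristic and over every base.

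**Theorem 1.1.** *Let $K$ be one of the following fields:*

*(i) the function field of a variety of dimension at least two over a finite field;*

*(ii) the function field of a smooth, geometrically connected curve over a field $k$ of characteristic $p$ that is not algebraic over $\mathbb F_p$.*

*Then the elliptic curves over $K$ that do not descend to a curve have unbounded rank.*

The examples are explicit. Let $q=p^f$ with $f\ge1$, and let $s,t$ be independent variables. For odd $p$, put
$$E_q:\quad Y^2=X\bigl(X-(s-t)(s^q-t^{q^2})\bigr)\bigl(X-(s-t^{q^2})(s^q-t)\bigr).\tag{1}$$
For $p=2$, write $\theta=t+t^q$ and put
$$E_q:\quad Y^2+XY=X^3+\frac{s+s^q}{\theta}X^2+\frac{s^{q+1}}{\theta^2}X.\tag{2}$$

**Theorem 1.2.** *Let $k$ be an algebraically closed field containing $\mathbb F_p(t)$, with $s$ transcendental over $k$.*

*(a) $E_q$ has nonconstant $j$-invariant and does not descend to a curve, even over $k(s)$.*

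*(b) The groups $E_q(\mathbb F_q(s,t))$ and $E_q(k(s))$ both have rank $q+1$ if $p$ is odd, and rank $q$ if $p=2$. The rank of $E_q(\mathbb F_p(s,t))$ is at least $q/f$.*

*(c) If $p$ is odd, the conductor of $E_q/k(s)$ has degree $n=q+5$. Thus the rank equals the Ogg–Shafarevich bound $n-4$.*

*(d) If $p$ is odd, then over every finite field $\mathbb F$ of characteristic $p$, the average of the fibral Frobenius traces (Definition 6.1) is exactly*
$$\mathcal A(\mathbb F)=-\operatorname{Trace}\bigl(\operatorname{Frob}_{\mathbb F}\mid E_q(\overline{\mathbb F}_p(s,t))\otimes\mathbb Q\bigr).$$

The method also applies in higher genus.

**Theorem 1.3.** *Let $p$ be odd and $g\ge2$. The Jacobian of the genus $g$ curve*
$$y^2=\prod_{i=0}^{g}(x-t_i)(x-t_i^q)$$
*has rank $q+1$ over $\mathbb F_q(t_0,\dots,t_g)$. The image of this family in $M_g$ has dimension $g+1$. In particular, the family dominates $M_2$ when $g=2$.*

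### 1.1 History of the problem

Nagao [Na] proposed recovering the rank of an elliptic curve over $\mathbb Q(s)$ from averages of Frobenius traces. Assuming Tate's conjecture, Rosen and Silverman [RS] proved an analytic form of this for elliptic surfaces, and Wazir [W] did so for elliptic threefolds; see also [HPW]. These formulas do not say how large the rank can be. Grassi, Miranda, Paranjape, Srinivas and Weigand [GMPSW] bound it for certain complex elliptic threefolds and fourfolds, including Calabi–Yau threefolds.

Over $\mathbb F_p(s)$, Tate and Shafarevich [TS] found isotrivial curves of unbounded rank. Ulmer [U1] found non-isotrivial ones, following Shioda's examples over $\overline{\mathbb F}_p(s)$ [Sh]. Further constructions appear in [BDS], [Be], [U3], [PU] and [Gr]. Some contain a parameter, notably Berger's [Be] (see also [U2]). There, unboundedness is proved after fixing the parameter in a finite field, so the resulting curves descend to a curve. I know of no earlier examples of unbounded rank that do not descend.

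For $k=\mathbb F_p(t)$ and $K=k(s)$, Theorem 1.1 answers the function field analogue of the open question whether ranks over $\mathbb Q(s)$ are bounded. Curves that descend have no counterpart in that analogy, since $\mathbb Q$ has no constant field.

Three earlier ideas enter the construction.

- Frobenius identities produce the explicit points in [U3].
- Interchanging the two summations in Nagao's average, so that the inner sum is quadratic, produces rational elliptic surfaces of moderate rank in [RS] and [ALM].
- Unirational surfaces have maximal Picard number, a fact used to obtain large ranks in [Sh] and [SS].

The new ingredient is a second fibration whose generic fiber becomes rational after a purely inseparable extension. This fibration has many reducible fibers, and the construction leaves some coefficients free to vary.

### 1.2 Outline of the Proof

1. We regard $t$ as a constant and write the elliptic surface as a double cover of $\mathbb P^1_x\times\mathbb P^1_s$.
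2. We apply a Shioda–Tate formula to both projections.
3. The generic fiber over the $x$-line becomes rational after adjoining $x^{1/q}$. So the rank is found by counting split fibers.
4. A ramification argument shows that the curves do not descend, over any base.
5. A character sum gives the average of the Frobenius traces.

**Remark 1.1.** The proof depends on inseparability. I have not settled the corresponding question in characteristic zero, which is the setting of [W].

## 2. Basic Definitions and Notation

In Sections 2–5, $k$ is an algebraically closed field of characteristic $p$. When $p=2$, we write $\wp(w)=w^2+w$.

### 2.1 The Curves in Odd Characteristic

**Definition 2.1.** A monic squarefree polynomial $h\in k[x]$ of degree $2g\ge2$ is **admissible** if it has no root in $\mathbb F_q$ and is not of the form $(x-c)(x-c^q)$ with $c\in k$.

For admissible $h$, let $C/k(s)$ be the smooth projective curve of genus $g$ given by
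$$y^2=(x-s)(x-s^q)\,h(x).\tag{3}$$
If $a\in\mathbb F_q$, then $(a-s)(a-s^q)=(a-s)^{q+1}$. This gives rational points
$$P_a^{\pm}=\Bigl(a,\ \pm(a-s)^{(q+1)/2}\sqrt{h(a)}\Bigr).$$
Let $P_\infty^\pm$ be the two points over $x=\infty$, at which $y/x^{g+1}=\pm1$.

Suppose $h=(x-\alpha)(x-\beta)$, and put $e=(s-s^q)(s-\alpha)(s-\beta)$. The substitution
$$X=\frac{e}{x-s}+(s-\alpha)(s-\beta),\qquad Y=\frac{ey}{(x-s)^2}$$
takes (3) to
$$Y^2=X(X-A)(X-B),\qquad A=(s-\alpha)(s^q-\beta),\quad B=(s-\beta)(s^q-\alpha).\tag{4}$$
Note that
$$A-B=(\beta-\alpha)(s^q-s).\tag{5}$$

Now let $t\in k$ be transcendental over $\mathbb F_p$, and take $\alpha=t$, $\beta=t^{q^2}$. Then $h$ is admissible, since $\beta\ne\alpha^q$ and $\alpha\neq\beta^q$, and (4) is the curve $E_q$. In this case we choose
$$\sqrt{h(a)}=(a-t)^{(q^2+1)/2}\qquad(a\in\mathbb F_q).$$

### 2.2 The Curves in Characteristic Two

Let $t\in k$ be transcendental over $\mathbb F_2$. Let $C/k(s)$ be the smooth projective curve
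$$y^2+y=\varphi,\qquad \varphi=\frac{s}{x+t}+\frac{s^q}{x+t^q}.\tag{6}$$
In the coordinate $X=s(x+t^q)/\bigl(\theta(x+t)\bigr)$, we have
$$\varphi=X+\frac{s+s^q}{\theta}+\frac{s^{q+1}}{\theta^2X}.$$
So $Y=Xy$ identifies $C$ with $E_q$.

For $a\in\mathbb F_q$, put $v_a=s/(a+t)$. Then $\varphi(a)=v_a+v_a^q$, and therefore
$$P_a^+=\bigl(a,\ v_a+v_a^2+v_a^4+\dots+v_a^{q/2}\bigr)$$
lies on $C$. Put $P_\infty^+=(\infty,0)$, and obtain $P_a^-$ from $P_a^+$ by $y\mapsto y+1$.

### 2.3 The Sections

**Notation 2.1.** Let $J$ be the Jacobian of $C$, identified with $C$ in genus one. For $a\in\mathbb P^1(\mathbb F_q)$, put
$$D_a=[P_a^+-P_a^-]\in J(k(s)).$$

**Remark 2.1.** For $E_q$, the formulas above show that $D_a\in E_q(\mathbb F_q(s,t))$. They also show that $\sigma(D_a)=D_{\sigma(a)}$ for $\sigma\in\operatorname{Gal}(\overline{\mathbb F}_p/\mathbb F_p)$.

## 3. A Shioda–Tate Formula

Let $L/k(x,s)$ be a separable quadratic extension, with involution $\iota$. Let $V$ be the normalization of $\mathbb P^1_x\times\mathbb P^1_s$ in $L$. For an abelian group $M$ on which $\iota$ acts, let $M^-$ be the $(-1)$-eigenspace in $M\otimes\mathbb Q$.

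**Definition 3.1.** A line $x=a$ or $s=c$ **splits** if two prime divisors of $V$ lie over it. Put
$$\Sigma=\{a\in\mathbb P^1(k): x=a\text{ splits}\},\qquad T=\{c\in\mathbb P^1(k): s=c\text{ splits}\}.$$

Write $\operatorname{Cl}(V)$ for the Weil divisor class group. Write $\operatorname{Cl}(L/k(s))$ for the divisor class group of the generic fiber of $V\to\mathbb P^1_s$, and similarly for $x$. These generic fibers are regular projective curves, but they need not be smooth.

**Proposition 3.1.** *If $k(s)$ is algebraically closed in $L$, there is an exact sequence*
$$0\longrightarrow\bigoplus_{c\in T}\mathbb Q\longrightarrow\operatorname{Cl}(V)^-\longrightarrow\operatorname{Cl}(L/k(s))^-\longrightarrow0.$$
*The first map sends the generator indexed by $c$ to the difference $\Gamma_c^+-\Gamma_c^-$ of the prime divisors over $s=c$. The same holds with $x,\Sigma$ in place of $s,T$.*

*Proof.*

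1. Restriction to the generic fiber is surjective on class groups. Its kernel is generated by the components of the closed fibers. Tensoring with $\mathbb Q$ and taking an eigenspace are exact operations.
2. The prime divisor over a line that does not split is fixed by $\iota$. Hence the kernel on $\operatorname{Cl}(V)^-$ is spanned by the classes $\Gamma_c^+-\Gamma_c^-$.
3. After clearing denominators, a relation among these classes takes the form
$$\sum n_c(\Gamma_c^+-\Gamma_c^-)=\operatorname{div}\psi,\qquad\psi\in L^*.$$
Then $\psi$ has no zeros or poles on the generic fiber. So it is algebraic over $k(s)$, and hence lies in $k(s)$. Its divisor is therefore $\iota$-invariant, which forces every $n_c$ to vanish. ∎

**Lemma 3.1.** *Let $u=x^{1/q}$, and suppose that $L(u)=k(u,w)$ for some $w$. Then $k(x)$ is algebraically closed in $L$, and $\operatorname{Cl}(L/k(x))^-=0$.*

*Proof.*

1. An element of $L$ algebraic over $k(x)$ lies in $k(u)$, because $k(u)$ is algebraically closed in $k(u,w)$. It is then both separable and purely inseparable over $k(x,s)$. So it lies in $k(x,s)$, and hence in $k(x)$.
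2. Let $D$ be a divisor of degree zero on $L/k(x)$. Its pullback to the rational function field $k(u,w)/k(u)$ has degree zero, so it equals $\operatorname{div}\psi$ for some $\psi\in L(u)^*$. We have $\psi^q\in L$, and pullback of divisors is injective. Thus $qD=\operatorname{div}(\psi^q)$ on $L/k(x)$.
3. Every anti-invariant class has degree zero, so $\operatorname{Cl}(L/k(x))^-=0$. ∎

**Theorem 3.1.** *Suppose that $L$ satisfies the hypothesis of Lemma 3.1 and that $\Sigma$ is finite and nonempty. Suppose also that $L$ is the function field of a smooth, projective, geometrically connected curve $C/k(s)$, with Jacobian $J$. Then*
$$\operatorname{rank}J(k(s))=\#\Sigma-\#T.$$
*Moreover, $J(k(s))\otimes\mathbb Q$ is spanned by the differences of the two points of $C$ over $x=a$, for $a\in\Sigma$.*

*Proof.* Apply Proposition 3.1 and Lemma 3.1 to the projection to the $x$-line. They show that $\operatorname{Cl}(V)^-$ has a basis indexed by $\Sigma$, consisting of the differences of the prime divisors over $x=a$.

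Each $a\in\Sigma$ gives two rational points of $C$, so $J(k(s))=\operatorname{Pic}^0(C)$. For a divisor $D$ of degree zero on $C$, the divisor $D+\iota D$ is pulled back from $\mathbb P^1$ and is therefore principal. Hence
$$\operatorname{Cl}(L/k(s))^-=J(k(s))\otimes\mathbb Q.$$
Now apply Proposition 3.1 to the projection to the $s$-line. ∎

## 4. The Singular Fibers

Let $L$ be the function field of (3) or (6).

**Lemma 4.1.** *The hypothesis of Lemma 3.1 holds.*

*Proof.* Let $p$ be odd. Since $x-s^q=(u-s)^q$, the element $w=y/(u-s)^{(q+1)/2}$ satisfies
$$w^2=h(u^q)\,\frac{u^q-s}{u-s}.$$

Let $p=2$. Put $v=s/(u+t)$, so that $v^q=s^q/(x+t^q)$. The element $w=y+v+v^2+v^4+\dots+v^{q/2}$ satisfies
$$w^2+w=s\left(\frac1{u^q+t}+\frac1{u+t}\right).$$

Since $u^q\ne u$, either equation can be solved for $s$ in $k(u,w)$. Then $y$ lies in $k(u,w)$ as well. ∎

**Proposition 4.1.** *We have $\Sigma=\mathbb P^1(\mathbb F_q)$. The set $T$ is empty if $p$ is odd, and equals $\{0\}$ if $p=2$.*

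*Proof.* A line splits exactly when the equation for $y$ has a root in the completion of $k(x,s)$ along that line.

Let $p$ be odd. By Hensel's lemma, the condition is that the right side of (3) has even order along the line, with leading coefficient a square in the residue field.

- Along $x=a$ with $h(a)=0$, the order is one, so the line does not split.
- Along any other finite line $x=a$, the restriction is $(a-s)(a^{1/q}-s)^q h(a)$. This is a square in $k(s)$ exactly when $a=a^{1/q}$.
- Along $x=\infty$, the order is even and the leading coefficient is $1$, so the line splits.
- Along a finite line $s=c$, the restriction is $(x-c)(x-c^q)h(x)$. Since $h$ is squarefree of degree at least two, this is a square only if $h=(x-c)(x-c^q)$. Admissibility excludes this.
- Along $s=\infty$, the leading coefficient is $h(x)$, which is not a square.

Let $p=2$. If $\varphi$ is regular along a line, the condition is that its restriction lies in the image of $\wp$ on the residue field. A function with a simple pole is never in the image of $\wp$.

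- Along $x=t$ and $x=t^q$, the function $\varphi$ has a simple pole, so these lines do not split.
- Along any other finite line $x=a$, the restriction is congruent modulo $\wp(k(s))$ to
$$s\left(\frac1{a+t}+\frac1{a^{1/q}+t}\right).$$
This lies in $\wp(k(s))$ exactly when it is zero, that is, when $a\in\mathbb F_q$.
- Along $x=\infty$ and $s=0$, the restriction is zero, so these lines split.
- Along $s=c$ with $c\ne0,\infty$, the restriction has simple poles, so the line does not split.
- Along $s=\infty$, the function $\varphi$ has a pole with leading coefficient $1/(x+t^q)$. This is not a square in $k(x)$, so $\varphi$ is not of the form $w^2+w$ in the completion. ∎

Combining these results with Theorem 3.1 gives the rank.

**Corollary 4.1.** *The $q+1$ classes $D_a$ span $J(k(s))\otimes\mathbb Q$. If $p$ is odd, they form a basis. If $p=2$, their span has dimension $q$.*

**Proposition 4.2.** *For odd $p$ and admissible $h=(x-\alpha)(x-\beta)$, the curve (4) has exactly $q+5$ bad fibers, all multiplicative.*

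*Proof.* By admissibility, $\alpha,\beta,\alpha^{1/q},\beta^{1/q}$ are four distinct elements outside $\mathbb F_q$. So $A$ and $B$ are coprime. The discriminant is $16A^2B^2(A-B)^2$. By (5), it vanishes at these four points and at the points of $\mathbb F_q$. At each of them, exactly two roots of the cubic coincide.

Both $A$ and $B$ are monic of even degree $q+1$. After rescaling, the fiber at infinity is therefore the nodal cubic $Y^2=X(X-1)^2$. ∎

## 5. The Curves Do Not Descend

We now consider $E_q$, with $t\in k$ transcendental over $\mathbb F_p$.

**Notation 5.1.** If $p$ is odd, put $z=B/A$, with $\alpha=t$ and $\beta=t^{q^2}$. If $p=2$, choose $\rho\in k$ with $\rho^{q+1}=\theta^2$, and put $z=s/\rho$. Call a point $b\in\mathbb P^1_s(k)$ **special** if $z(b)\in\mathbb P^1(\overline{\mathbb F}_p)$.

For odd $p$, the curve $E_q$ is the quadratic twist by $A$ of the Legendre curve $Y^2=X(X-1)(X-z)$. The function $z$ has exactly two poles: a simple pole at $\alpha$ and a pole of order $q$ at $\beta^{1/q}$. It has a simple zero at $\beta$. By (5), it takes the value $1$ at $0,1,\infty$. Finally,
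$$\frac{dz}{z}=\frac{(\beta-\alpha)\,ds}{(s-\alpha)(s-\beta)}.\tag{7}$$
This form has no zeros on $\mathbb P^1$, so $z$ is separable and is unramified over every value other than $0$ and $\infty$.

For $p=2$, replacing $Y$ by $Y+z^{q+1}$ puts $E_q$ in the form
$$Y^2+XY=X^3+a_2X^2+z^{2(q+1)},\qquad a_2=(s+s^q)/\theta.$$
Its $j$-invariant is $z^{-2(q+1)}$.

In both cases, $j(E_q)$ is a nonconstant element of $\mathbb F_p(z)$. In particular, the only automorphisms are $\pm1$, and every twist is quadratic [Si, X.5 and Appendix A].

**Theorem 5.1.** *Let $M/k(s)$ be a finite separable extension that is unramified over all special points. Then $E_q/M$ does not descend to a curve.*

*Proof.* Since $\mathbb P^1_k$ has no nontrivial connected finite étale cover, we have the following.

> $(*)$ A subextension of $M/k(s)$ that is unramified outside the special points is trivial.

1. We show that every $\mu\in M$ algebraic over $\overline{\mathbb F}_p(z)$ lies in $k(s)$.

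   Let $\Gamma/\overline{\mathbb F}_p$ be the smooth projective curve with function field $\overline{\mathbb F}_p(z,\mu)$, and let $\phi:\Gamma\to\mathbb P^1$ be given by $z$. The separable map defined by $M/k(z)$ factors through $\phi_k$, so $\phi$ is separable. Its branch points lie in $\mathbb P^1(\overline{\mathbb F}_p)$.

   The extension $k(s,\mu)/k(s)$ comes from a component of the pullback of $\phi$. It is therefore unramified outside the special points, and $(*)$ gives $\mu\in k(s)$.

2. We show that in fact $\mu\in\overline{\mathbb F}_p(z)$. For $p=2$, this holds because $\overline{\mathbb F}_2(z)$ is algebraically closed in $k(z)=k(s)$.

   For odd $p$, Step 1 gives a surjection $\psi:\mathbb P^1_s\to\Gamma_k$ with $z=\phi\circ\psi$. Suppose that $\psi(\alpha)\ne\psi(\beta^{1/q})$. Then the fiber of $\psi$ through the simple pole $\alpha$ is one reduced point, so $\psi$ is an isomorphism. Thus $\Gamma\cong\mathbb P^1$.

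   The points $0,1,\infty,\alpha$ are special, so $\psi$ sends them to $\overline{\mathbb F}_p$-points of $\Gamma$. Their cross-ratio then lies in $\overline{\mathbb F}_p$. This contradicts $\alpha=t$.

   Hence $\psi(\alpha)=\psi(\beta^{1/q})$, and $\phi$ has a single pole. Its order divides the order of the pole of $z$ at $\alpha$, which is one. So $\deg\phi=1$, as required.

3. Suppose that $E_q/M$ descends to a subfield $K_0$ of transcendence degree at most one. Then $K_0$ contains $j(E_q)$, so its elements are algebraic over $\overline{\mathbb F}_p(z)$. By Step 2, $E_q/M$ is the base change of an elliptic curve $E_0/\overline{\mathbb F}_p(z)$.

4. Let $p$ be odd. Then $E_0$ is the twist of the Legendre curve by a squarefree polynomial $\delta\in\overline{\mathbb F}_p[z]$, and $A\,\delta(z)$ is a square in $M$. All zeros and poles of $A$ and of $\delta(z)$ are special. By $(*)$, $A\,\delta(z)$ is a square in $k(s)$.

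   Its order at $\alpha$ is $1-\deg\delta$, so $\delta$ has odd degree and has a root $z_0$. The function $z-z_0$ has a simple zero $b$. Indeed, take $b=\beta$ if $z_0=0$, and use (7) otherwise.

   The order of $A$ at $b$ is $0$ if $b$ is finite, and $-(q+1)$ if $b=\infty$. Both are even. So $A\,\delta(z)$ has odd order at $b$, a contradiction.

5. Let $p=2$. Comparing twists gives $a_2+\delta(z)\in\wp(M)$ for some $\delta\in\overline{\mathbb F}_2(z)$. All poles of $a_2+\delta(z)$ are special. By $(*)$, this function lies in $\wp(k(s))$.

   Modulo $\wp\bigl(k((1/z))\bigr)$, each Laurent series is congruent to a unique polynomial in $z$ having only terms of odd degree. For $\delta$, this polynomial has coefficients in $\overline{\mathbb F}_2$. For $a_2$, it is $cz$, where
   $$c=\rho\,(\theta^{-1}+\theta^{-1/q}).$$
   Hence $c\in\overline{\mathbb F}_2$. But
   $$c^{q(q+1)}=\theta^{2q}(\theta^{-q}+\theta^{-1})^{q+1}$$
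   is a Laurent polynomial in $\theta$ with lowest term $\theta^{q-q^2}$. Since $\theta$ is transcendental over $\mathbb F_2$, this is a contradiction. ∎

**Lemma 5.1.** *For each $b\in k$, the point $b+t^N$ is not special once $N$ is large.*

*Proof.* Choose a non-archimedean absolute value on $k$ with $|t|>1$. Every nonzero element of $\overline{\mathbb F}_p$ has absolute value one. Put $b_N=b+t^N$, so that $|b_N|\to\infty$.

If $p=2$, then $|z(b_N)|>1$ for large $N$. If $p$ is odd, (5) gives
$$0<|z(b_N)-1|=\frac{|\alpha-\beta|}{|b_N|}<1$$
for large $N$. In either case $z(b_N)$ is finite and lies outside $\overline{\mathbb F}_p$. ∎

## 6. Fibral Frobenius Trace Values

Let $p$ be odd. Let $\mathbb F$ be a finite field of characteristic $p$ with $Q$ elements, and let $\chi$ be its quadratic character, with $\chi(0)=0$. For a power $n$ of $p$, put
$$\kappa_n(x,s)=(x_1s_0-x_0s_1)(x_1s_0^n-x_0s_1^n).$$
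This is the bihomogeneous form of $(x-s)(x-s^n)$. Both of its degrees are even, so $\chi(\kappa_n(x,s))$ is well defined on $\mathbb P^1(\mathbb F)^2$.

The double cover $y^2=\kappa_q(x,s)\,\kappa_{q^2}(x,t)$ of $(\mathbb P^1)^3$ is a singular projective model $\mathcal E\to\mathbb P^1_s\times\mathbb P^1_t$ of $E_q$.

**Definition 6.1.** Put
$$\tau(s,t)=Q+1-\#\mathcal E_{s,t}(\mathbb F),\qquad \mathcal A(\mathbb F)=\frac1{Q^2}\sum_{s,t\in\mathbb P^1(\mathbb F)}\tau(s,t).$$
The normalization by $Q^2$ follows [W]. We count points on the model $\mathcal E$ and make no correction for reducible fibers.

**Proposition 6.1.** $\mathcal A(\mathbb F)=-\#\mathbb P^1(\mathbb F\cap\mathbb F_q)$.

*Proof.* We have $\tau(s,t)=-\sum_x\chi(\kappa_q(x,s))\,\chi(\kappa_{q^2}(x,t))$. Therefore
$$Q^2\mathcal A(\mathbb F)=-\sum_{x\in\mathbb P^1(\mathbb F)}S_q(x)\,S_{q^2}(x),\qquad S_n(x)=\sum_{s\in\mathbb P^1(\mathbb F)}\chi(\kappa_n(x,s)).$$

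Normalize $x$ so that its first nonzero coordinate is $1$. Since $n$ is odd,
$$\chi(\kappa_n(x,s))=\chi\bigl((x_1s_0-x_0s_1)(x_1^{1/n}s_0-x_0^{1/n}s_1)\bigr).$$
If $x\in\mathbb P^1(\mathbb F_n)$, the two linear forms are equal, and $S_n(x)=Q$. Otherwise they are independent. Taking them as coordinates gives $S_n(x)=\sum_{c\in\mathbb F}\chi(c)=0$.

So $S_q(x)S_{q^2}(x)$ equals $Q^2$ if $x\in\mathbb P^1(\mathbb F_q)$, and vanishes otherwise. ∎

## 7. The Main Theorem

*Proof of Theorem 1.2.*

1. Part (a) is Theorem 5.1 with $M=k(s)$, together with the description of $j(E_q)$ preceding it.

2. By Corollary 4.1 and Remark 2.1, $E_q(k(s))\otimes\mathbb Q$ has the stated dimension and is spanned by points defined over $\mathbb F_q(s,t)$.

   As a Galois module, $E_q(\overline{\mathbb F}_p(s,t))\otimes\mathbb Q$ is therefore the permutation module on $\mathbb P^1(\mathbb F_q)$ if $p$ is odd. It is a quotient of that module by a line if $p=2$.

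   Frobenius fixes $\infty$ and has at least $q/f$ orbits on $\mathbb F_q$. So in both cases the invariants have dimension at least $q/f$. This proves (b).

3. Part (c) is Proposition 4.2. The bound in question says that a nonconstant elliptic curve over $k(s)$ with conductor of degree $n$ has rank at most $n-4$; see [U2].

4. The trace of $\operatorname{Frob}_{\mathbb F}$ on the permutation module is $\#\mathbb P^1(\mathbb F\cap\mathbb F_q)$. Part (d) now follows from Proposition 6.1. ∎

*Proof of Theorem 1.1.*

1. In both cases, $K$ is a finitely generated regular extension of transcendence degree one of a field $k$ that is not algebraic over $\mathbb F_p$. In case (ii) this is given. In case (i), choose a separating transcendence basis $t_1,\dots,t_m$, and let $k$ be the algebraic closure of $\mathbb F_p(t_1,\dots,t_{m-1})$ in $K$.

2. Fix $q$. Choose $t\in k$ transcendental over $\mathbb F_p$, and a separating element $s$ of $K/k$. Then $M=K\otimes_k\bar k$ is a finite separable field extension of $\bar k(s)$.

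   Since $k$ is infinite, a Möbius transformation over $k$ lets us assume that $\infty$ is not a branch point. Now replace $s$ by $s+t^N$. This translates the finitely many branch points by $t^N$. By Lemma 5.1, none of them is special when $N$ is large.

3. Form $E_q/K$ from these elements $s$ and $t$. By Theorem 5.1, it does not descend to a curve over $M$, and hence it does not over $K$. Since $s$ and $t$ are algebraically independent, Theorem 1.2(b) gives
$$\operatorname{rank}E_q(K)\ \ge\ \operatorname{rank}E_q(\mathbb F_p(s,t))\ \ge\ p^f/f.$$
This tends to infinity with $f$. ∎

*Proof of Theorem 1.3.*

1. Let $k$ be an algebraic closure of $\mathbb F_p(t_1,\dots,t_g)$. Take $s=t_0$ and $h=\prod_{i=1}^g(x-t_i)(x-t_i^q)$. This polynomial is squarefree of degree at least four and has no root in $\mathbb F_q$, so it is admissible.

   For $a\in\mathbb F_q$, we may take $\sqrt{h(a)}=\prod_{i=1}^g(a-t_i)^{(q+1)/2}$. So the basis in Corollary 4.1 is defined over $\mathbb F_q(t_0,\dots,t_g)$, and the rank is $q+1$.

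2. The ordered branch points $(t_0,\dots,t_g,t_0^q,\dots,t_g^q)$ define a map from an open subset of $\mathbb A^{g+1}$ to $M_{0,2g+2}$. A tangent vector in the kernel of its differential moves these points along a global vector field on $\mathbb P^1$.

   The points $t_i^q$ do not move to first order, so this vector field has $g+1\ge3$ zeros and vanishes. The differential is therefore injective, and the image has dimension $g+1$. The map $M_{0,2g+2}\to M_g$ has finite fibers, so the same holds in $M_g$. ∎

**Corollary 7.1.** *For $p\ge5$, the generic elliptic curve $y^2=x^3+ax+b$ over $\mathbb F_p(a,b)$ has unbounded rank over the finite extensions of $\mathbb F_p(a,b)$ that are purely transcendental over $\mathbb F_p$.*

*Proof.* Write $E_q/\mathbb F_p(s,t)$ in short Weierstrass form. Its two coefficients are algebraically independent, since otherwise it would descend to a curve. Thus $E_q$ is the base change of the generic curve along a finite extension $\mathbb F_p(a,b)\subset\mathbb F_p(s,t)$. Apply Theorem 1.2(b). ∎

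## Appendix A. Notation

| Symbol | Meaning |
|---|---|
| $q=p^f$ | a power of the characteristic |
| $E_q$ | the elliptic curve (1) or (2) |
| $C,\ J$ | the curve (3) or (6), and its Jacobian |
| $L,\ \iota$ | the function field of $C$, and its involution over $k(x,s)$ |
| $V$ | the normalization of $\mathbb P^1_x\times\mathbb P^1_s$ in $L$ |
| $\Sigma,\ T$ | the sets of split lines $x=a$ and $s=c$ |
| $D_a$ | the class of $P_a^+-P_a^-$ |
| $z$ | the function of $s$ through which $j(E_q)$ factors |
| $\mathcal A(\mathbb F)$ | the average of the fibral Frobenius traces |
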